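# Quasi-Particles at Flat Points of a Two-Dimensional Fermi Surface: Damping on the Mass Shell and Condition for Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract**

The second-order self-energy of the two-dimensional Hubbard model is determined near a point where the Fermi surface has contact of order $n\ge3$ with its tangent. The full lattice dispersion and all scattering processes are kept. The divergence $\varepsilon^2|\varepsilon-\xi_k|^{-(n-2)/n}$ found by Fukuyama and Ogata is proved to be the tail of a bounded scaling function. On the mass shell $-{\rm Im}\,\Sigma^R\propto|\xi_k|^\alpha$, with $\alpha=n/(n-1)$ at a generic flat point and $\alpha=4/n$ when the Fermi speed varies slowly enough along the surface. The amplitude is found in closed form at an ordinary inflection point. At the convex-concave transition of the $t$-$t'$ model the damping is linear in energy. The line shape is governed by one parameter $g$: it is a single Lorentzian for $g\to0$, and the split spectrum is the limit $g\to\infty$.

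---

How much of Fermi liquid theory survives in two dimensions has been debated since Anderson$^{1)}$ pointed to the peculiar kinematics of forward scattering. Fukuyama and Ogata$^{2)}$ showed that this kinematics is sensitive to the shape of the Fermi surface. For the dispersion $\xi_k=vx+Ay^n$, with $x$ normal and $y$ tangential to the surface, they obtained ${\rm Im}\,\Sigma^R\propto-\varepsilon^2|\varepsilon-\xi_k|^{-\gamma}$ with $\gamma=(n-2)/n$. The divergence at $\varepsilon=\xi_k$ makes the spectral weight vanish there and splits the quasi-particle peak. They expected lifetime effects to round the divergence off, and modelled this with an adjustable constant.

For a circular Fermi surface the divergence is logarithmic. Chubukov and Maslov$^{3)}$ showed that the curvature of the band removes it, and the higher orders were resummed in ref. 4. Flat points are less well understood. Their effect on thermodynamic quantities was studied in refs. 5 and 6. Roldán *et al.*$^{7)}$ estimated the second-order damping on the mass shell as $|\xi_k|^{3/2}$ at an inflection point of the $t$-$t'$ model, and as $|\xi_k|^{5/4}$ at its convex-concave transition. Song *et al.*$^{8)}$ obtained the exponent $n/(n-1)$ in the random phase approximation for the same two-term dispersion as in ref. 2. They did not determine the amplitude, and they posed the calculation for a closed Fermi surface as an open problem.

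In this Letter we solve that problem at second order in $U$, the order to which the calculation of ref. 2 is carried out. We first prove a formula, eq. (6), which holds uniformly across the mass shell and contains the law of ref. 2 as a limit. We then show that the non-forward processes are negligible near the mass shell, which gives the exact asymptotic damping, eq. (12). The two-term dispersion turns out to determine neither its amplitude nor its exponent. In particular the exponent $5/4$ must be replaced by $1$. Finally we obtain the real part as well, and find when the spectral weight splits.

We work at zero temperature with unit lattice constant. The band $\xi_k$ is real-analytic, its gradient does not vanish on the Fermi surface $F$, and $F$ contains no straight segment. The second-order damping $\Gamma=-{\rm Im}\,\Sigma^R$ is

$$
\Gamma(k,\varepsilon)=\frac{U^2}{16\pi^3}\int d^2p_1\,d^2p_2\;\Theta\;\delta(\varepsilon-\xi_1-\xi_2+\xi_3). \tag{1}
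$$

Here $\xi_j=\xi_{p_j}$ and $p_3=p_1+p_2-k$ modulo the reciprocal lattice. The Pauli factor $\Theta$ requires $\xi_1$, $\xi_2$ and $-\xi_3$ to have the same sign. An integral against $\delta(\Psi)$ means the surface integral over $\Psi=0$ with weight $1/|\nabla\Psi|$, critical points being omitted. The symbol $\lesssim$ denotes an inequality up to a constant that is independent of the small parameters.

Take a flat point $K\in F$ as the origin of the coordinates $(x,y)$, and write

$$
\xi(0,y)=Ay^n+\cdots,\qquad \partial_x\xi(0,y)=v+Cy^m+\cdots,\qquad \partial_x^2\xi(0,0)=2B,
$$

where $v>0$, $n\ge3$, and $Ay^n$ and $Cy^m$ are the first non-vanishing terms. We treat two types of point, and attach to each a polynomial $E$ and a number $\nu$:

$$
\begin{array}{lll}
\text{type I } (m=1): & E=Ay^n+Cxy, & \nu=n-1,\\[2pt]
\text{type II } (m\ge n/2,\ B\ne0): & E=Ay^n+Bx^2+Cxy^{n/2}, & \nu=n/2 .
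\end{array} \tag{2}
$$

In type II we set $C=0$ unless $m=n/2$. Type I is the generic case, in which the Fermi speed varies linearly along $F$. For $n=3$ and $n=4$ every point with $B\neq0$ is of one of the two types, and it is of type II if it lies on a mirror line.

Give $y$ the weight $1$, and give $x$ and energies the weight $\nu$, where $1<\nu<n$. Then $\xi-vx$ equals $E$ plus terms of weight greater than $n$. If $x=h(e,y)$ is the contour $\xi=e$, it follows that

$$
\tilde E(e,y)\equiv e-vh(e,y)=E(e/v,y)+(\text{terms of weight}>n).
$$

We let $k$ lie on the normal $y=0$, and put $\xi=\xi_k$, $\kappa=\xi/v$, $\sigma={\rm sgn}\,\xi$ and $X=\varepsilon-\xi$.

Split eq. (1) as $\Gamma=\Gamma_f+\Gamma_r$. The forward part $\Gamma_f$ contains a fixed smooth cutoff $0\le\chi\le1$, which equals $1$ near $p_1=p_2=K$ and has small support. Parametrize the three internal lines by their tangential momenta $a$, $b$, $a+b$ and their energies

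$$
e_1=\varepsilon(1-u),\qquad e_2=\varepsilon(1-w),\qquad e_3=\varepsilon(1-u-w).
$$

For either sign of $\varepsilon$ the Pauli factor restricts $(u,w)$ to the triangle $T=\{u<1,\ w<1,\ u+w>1\}$. Without approximation,

$$
\Gamma_f=\frac{U^2\varepsilon^2}{16\pi^3}\int_T du\,dw\int da\,db\;\chi J\,\delta(\Psi), \tag{3}
$$

$$
\Psi=X-\tilde E(e_1,a)-\tilde E(e_2,b)+\tilde E(e_3,a+b)+\tilde E(\xi,0).
$$

The Jacobian $J$ is $v$ times the product of the three factors $\partial_eh$, so that $J=v^{-2}$ at the origin. Replacing $\tilde E(e,y)$ by $E(e/v,y)$, and $\varepsilon$ by $\xi$ in the $e_j$, turns $\Psi$ into $X-\Phi_\kappa$, where

$$
\Phi_\kappa=
\begin{cases}
-AP_n+C\kappa\,(wa+ub) & \text{(type I)},\\
-AP_n-2B\kappa^2uw+C\kappa\,Q_{n/2} & \text{(type II)},
\end{cases} \tag{4}
$$

$$
P_n=(a+b)^n-a^n-b^n,\qquad Q_m=(1-u)a^m+(1-w)b^m+(u+w-1)(a+b)^m .
$$

We define

$$
D_\kappa(X)=\int_T du\,dw\int_{\mathbb R^2}da\,db\;\delta(X-\Phi_\kappa). \tag{5}
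$$

We shall prove that $D_\kappa(X)$ is finite, positive and continuous for $(\kappa,X)\ne(0,0)$, and that

$$
\Gamma_f(k,\varepsilon)=\frac{U^2\varepsilon^2}{16\pi^3v^2}\,D_\kappa(\varepsilon-\xi)\,[1+o(1)] \tag{6}
$$

as $\xi$ and $\varepsilon$ tend to zero in any manner.

Put $\ell=\max(|\kappa|^{1/\nu},|X|^{1/n})$, so that $|e_j|\lesssim\ell^\nu$. Consider first a shell $r\le|(a,b)|\le2r$ with $r\ge R\ell$. The weights give

$$
\nabla_{a,b}\Psi=A\nabla P_n+r^{n-1}\,O(r+\ell/r).
$$

The gradient of $P_n$ can vanish only if $|a|=|b|=|a+b|$, that is, at the origin. Let $R$ be large and the support of $\chi$ small. The shell is then covered by a fixed number of squares, on each of which one partial derivative of $\Psi$ keeps its sign and has modulus $\gtrsim r^{n-1}$. The shell therefore contributes $O(r^{2-n})$ to the integral in eq. (3). Since $n>2$, all the dyadic shells together contribute $O(R^{2-n}\ell^{2-n})$. The same estimate holds for eq. (5).

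In the remaining region we measure $a$ and $b$ in units of $\ell$, which extracts the factor $\ell^{2-n}$. It suffices to consider sequences along which $(\kappa/\ell^\nu,X/\ell^n)$ converges, to a point $(\kappa',X')\neq(0,0)$. We have $\varepsilon/(v\ell^\nu)\to\kappa'$ because $n>\nu$. Hence $\Psi/\ell^n\to X'-\Phi_{\kappa'}$ with all derivatives on bounded sets, and $\chi J\to v^{-2}$.

By the implicit function theorem the surface integrals converge wherever the limiting function has non-zero gradient. The edges of $T$ cause no difficulty, since $\Phi_{\kappa'}$ is a non-constant polynomial on each of the corresponding faces, so that its level set meets them in zero area. It remains to examine the critical points.

If $\kappa'=0$, then $X'\ne0$, and the surface $X'+AP_n=0$ has no critical point. If $\kappa'\neq0$ in type I, then $\nabla_{u,w}\Phi=C\kappa'(b,a)$ vanishes only at $a=b=0$. There $\nabla_{a,b}\Phi=C\kappa'(w,u)$, which is non-zero because $u+w\ge1$. Thus the Pauli principle excludes all critical points in this case.

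If $\kappa'\ne0$ in type II, we use the fact that $Q_m$ is affine in $(u,w)$ to write

$$
\Phi_{\kappa'}=-2B\kappa'^2(u-u_*)(w-w_*)+\Phi_*,
$$

where $u_*$, $w_*$ and $\Phi_*$ are polynomials in $(a,b)$. The polynomial $\Phi_*$ has degree at most $n$ and is not constant. Indeed it is $-AP_n$ if $C=0$, and otherwise it contains the term $-C\kappa'P_{n/2}$ of degree $n/2$.

For small $\ell$, the Morse lemma with parameters gives coordinates near $(u,w)=(u_*,w_*)$ in which $\Psi/\ell^n=u'w'+\Psi_*(a,b)$, with $\Psi_*\to X'-\Phi_*$ smoothly. The tube $|u'|,|w'|<\tau$ contributes at most a constant times

$$
\int da\,db\;\max\{0,\ \ln(\tau^2/|\Psi_*|)\}.
$$

Some directional derivative of $\Psi_*$, of order between $1$ and $n$, stays away from zero. The standard sublevel estimate$^{9)}$ then says that the set $|\Psi_*|<s$ has area $O(s^{1/n})$. The tube therefore contributes $O(\tau^{2/n})$, uniformly in $\ell$. Outside it $\nabla_{u,w}\Psi$ does not vanish.

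Letting $\ell\to0$, then $\tau\to0$ and $R\to\infty$, we find that the rescaled integral in eq. (3) tends to $v^{-2}D_{\kappa'}(X')$. The same argument applied to $X-\Phi_\kappa$ shows that $D$ is finite and continuous. For $n\ge3$ the polynomial $P_n$ takes both signs, so $\Phi_\kappa$ takes every real value for each $(u,w)$. Each level surface thus has positive area, and $D>0$. Since $D_{\ell^\nu\kappa}(\ell^nX)=\ell^{2-n}D_\kappa(X)$, eq. (6) follows.

This homogeneity, together with continuity and positivity, also gives

$$
D_\kappa(X)=\Delta^{-\gamma}D_\sigma(X/\Delta),\qquad \Delta=|\kappa|^{n/\nu}, \tag{7}
$$

and shows that $D_\kappa(X)$ lies between two positive multiples of $(|X|+\Delta)^{-\gamma}$. For $|X|\gg\Delta$ it approaches $D_0(X)=d_\pm|X|^{-\gamma}$, with positive constants $d_\pm$ for the two signs of $X$. This is the law of ref. 2. Its divergence is cut off at $|X|\sim\Delta$ by the band itself, without any lifetime effect. In type II the mechanism is that of ref. 3. In type I the cutoff is the much larger scale set by the term $Cxy$. On the mass shell eq. (6) is proportional to $|\xi|^\alpha$, with

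$$
\alpha=2-\frac{n-2}{\nu}=
\begin{cases} n/(n-1) & \text{(type I)},\\ 4/n & \text{(type II)}.\end{cases} \tag{8}
$$

We turn to $\Gamma_r$, which contains the backward and umklapp processes. Since $\Gamma_r\geq 0$, eq. (6) is always an asymptotic lower bound for $\Gamma$. For an upper bound, let $N$ be the largest order of contact on $F$, and consider the solutions of $p_1+p_2-p_3=K$ with all $p_j\in F$. We impose three conditions, all of which will be verified for the $t$-$t'$ model.

(i) The only solution with three equal velocities is $p_1=p_2=p_3=K$.

(ii) Either $n=N$ or $\alpha\le1$.

(iii) In type I with $n=3$, only finitely many solutions have three collinear velocities.

Under these conditions we shall show that, for small $\varepsilon$ and $\xi$,

$$
\Gamma_r\lesssim U^2|\varepsilon|^{1+\eta}(|\varepsilon|+|\xi|)^{\eta'}, \tag{9}
$$

with some $\eta>0$ and $\eta'\ge0$ such that $\alpha-1<\eta+\eta'<1$.

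Let $W(\delta)$ be the volume of the set of $(p_1,p_2)$ on which all three $|\xi_j|\le\delta$. Volumes of this kind control the overlapping loops of ref. 10. The gradient of $\xi_1+\xi_2-\xi_3$ is $(\mathbf v_1-\mathbf v_3,\mathbf v_2-\mathbf v_3)$, where $\mathbf v_j$ is the velocity at $p_j$. By (i) it is bounded away from zero in the region contributing to $\Gamma_r$. Locally we may therefore displace the surface of integration transversally through a distance $|\varepsilon|$, which changes each $\xi_j$ by $O(\varepsilon)$. Comparing with the volume swept out gives, for some constant $c$,

$$
\Gamma_r\lesssim U^2\,W(c|\varepsilon|)/|\varepsilon| .
$$

Divide the arc length on $F$ smoothly into finitely many measures $F_j$, each carried by a short arc. The indicator of $|\xi_p|\le\delta$ is bounded by a multiple of $\delta\sum_jF_j*\psi_\delta$, where $\psi_\delta$ is a smooth bump of unit mass and width of order $\delta$. As $W$ is a triple convolution of such indicators, it is bounded, uniformly in $k$, by finitely many terms of the form

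$$
\delta^3\int d^2\mathbf r\;|\hat F_1\hat F_2\hat F_3|(\mathbf r)\,(1+\delta|\mathbf r|)^{-3}. \tag{10}
$$

Let $\vartheta$ be the angle between $\pm\mathbf r$ and the nearest normal at a flat point. We use an estimate of the kind due to Randol,$^{11)}$

$$
|\hat F_j(\mathbf r)|\lesssim\min\{|\mathbf r|^{-1/N},\ |\mathbf r|^{-1/2}\vartheta^{-(N-2)/(2N-2)}\}. \tag{11}
$$

It follows from van der Corput's lemma.$^{12)}$ This bounds an oscillatory integral by the power $-1/j$ of the smallest modulus of the $j$-th derivative of the phase, which must be monotone if $j=1$. The constant involves only the maximum and the total variation of the amplitude. Near a flat point of order $j\le N$, the $j$-th derivative gives the first bound in eq. (11). For the second, use the first derivative where $|y|$ is below a small multiple of $\vartheta^{1/(j-1)}$, and the second derivative elsewhere.

The angular integral of the cube of eq. (11) is $O(|\mathbf r|^{-3/2})$ for $N=3$, and $O(|\mathbf r|^{-1-2/N}\ln|\mathbf r|)$ for $N\ge4$. Hence $W\lesssim\delta^{5/2}$ for $N=3$, and $W\lesssim\delta^{2+2/N}\ln(1/\delta)$ for $N\ge4$. By (ii), this proves eq. (9) with $\eta'=0$ in every case except type I with $n=N=3$.

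In that case we use (iii), and treat separately the neighbourhoods of radius $\tau$ of the finitely many collinear solutions. There the $F_j$ can be taken on arcs of length $O(\tau)$. Directions of $\mathbf r$ within $O(\tau)$ of the common normal contribute $O(\delta^{5/2}\tau^{1/4})$ to eq. (10), because the angular singularity is $\vartheta^{-3/4}$. In the other directions $|\hat F_j|\lesssim(\tau|\mathbf r|)^{-1}$, and the contribution is $O(\delta^3\tau^{-3})$.

Outside these neighbourhoods we use the Łojasiewicz inequality,$^{13)}$ by which an analytic function on a compact set is bounded below in modulus by a power of the distance to its zeros. Applied at $k=K$ to

$$
\xi_1^2+\xi_2^2+\xi_3^2+(\mathbf v_1\times\mathbf v_3)^2+(\mathbf v_2\times\mathbf v_3)^2,
$$

it shows that the map $(p_1,p_2)\mapsto(\xi_1,\xi_2,\xi_3)$ has a $3\times3$ minor exceeding a power of $\tau$ on the set in question. This holds provided that $\delta+|\xi|$ is below a suitable power of $\tau$. Covering by boxes whose side is a power of $\tau$ gives the volume $O(\delta^3\tau^{-q})$ for some $q$. Now choose $\tau=(\delta+|\xi|)^{4\eta'}$ with $\eta'>0$ small. Then $W\lesssim\delta^{5/2}(\delta+|\xi|)^{\eta'}$, which is eq. (9) with $\eta=1/2$.

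Equations (6), (7) and (9) give our main result. Under (i)–(iii) the complete second-order damping satisfies

$$
\Gamma(k,\xi+\Delta\zeta)=\frac{U^2}{16\pi^3}\left|\frac{\xi}{v}\right|^{\alpha}\,[D_\sigma(\zeta)+o(1)]\qquad(\xi\to0), \tag{12}
$$

uniformly for bounded real $\zeta$. The mass shell is $\zeta=0$, and $0<D_\sigma(0)<\infty$.

At an ordinary inflection point (type I, $n=3$) the amplitude is elementary. Put $f=ab(a+b)$ and $L=wa+ub$. Rescaling gives

$$
D_\sigma(0)=(3|AC|)^{-1/2}\int_Tdu\,dw\int da\,db\;\delta(f\mp L),
$$

with the upper sign for $AC\xi>0$. The radial integral in the $(a,b)$ plane is $\frac12(\pm fL)_+^{-1/2}$, where $(\cdot)_+$ restricts to positive arguments. By the symmetry $(a,b)\to-(a,b)$ we may keep only $f>0$ and drop the factor $\frac12$.

Now $L$ is the average of $a$, $b$ and $a+b$ with the barycentric weights $1-u$, $1-w$ and $u+w-1$. By the Hermite–Genocchi formula, $\int_T(\pm L)_+^{-1/2}$ is $\frac43$ times the second divided difference of $(\pm\,\cdot\,)_+^{3/2}$ at these three points. The region $f>0$ consists of three sectors, spanned by $(a,b)=(s,1-s)$, $(s,-1)$ and $(-1,s)$ with $0<s<1$. In each, the angular measure is $ds$ and $f=s(1-s)$. With $Y=\sqrt s+\sqrt{1-s}$, the upper sign gives

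$$
\int_0^1\frac{ds}{\sqrt{s(1-s)}}\left[\frac1Y-\frac{2}{Y(1+Y)^2}+\frac{2s^{3/2}}{1+s}\right]=4c_+,
$$

where the first sector contributes $2c_+$ and each of the others $c_+$. For the lower sign the first sector does not contribute, and

$$
\int_0^1\frac{ds}{\sqrt{s(1-s)}}\;\frac2s\left[\frac1{1+s}-(1-s)^{3/2}\right]=4c_- .
$$

The constants are $c_+=2-\sqrt2\ln(1+\sqrt2)\simeq0.754$ and $c_-=2-\pi/(2\sqrt2)\simeq0.889$. Therefore

$$
\Gamma(k,\xi)=\frac{c_\pm\,U^2}{3\pi^3\sqrt{3|AC|}}\left|\frac\xi v\right|^{3/2}[1+o(1)],\qquad \pm={\rm sgn}(AC\xi). \tag{13}
$$

The exponent agrees with refs. 7 and 8. The amplitude, however, diverges as $C\to0$, so it cannot be obtained from the two-term dispersion. Electrons and holes of the same energy have damping rates in the universal ratio $c_-/c_+\simeq1.18$ or its inverse.

We now apply these results to the square lattice with hoppings $t>0$ and $-t/2<t'<0$. In terms of the components $(k_1,k_2)$ along the crystal axes, put $c_i=\cos k_i$, $\lambda=t/(2|t'|)>1$ and $M=\lambda^2+\mu/(4|t'|)$. Then

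$$
\xi_k=-2t(c_1+c_2)-4t'c_1c_2-\mu=4|t'|\,[(\lambda-c_1)(\lambda-c_2)-M].
$$

Flat points occur for $M_c\le M<\lambda^2-1$, where $M_c=(\lambda-1/\lambda)^2$. This is the known range$^{5,7)}$ between $\mu_c=8t'-16t'^3/t^2$ and the van Hove level $4t'$. In this range $F$ is a closed curve inside $|k_1|+|k_2|<\pi$. The velocity on it is $4|t'|M(\phi_1,\phi_2)$, where $\phi_i=\phi(k_i)$ and $\phi(k)=\sin k/(\lambda-\cos k)$. The curvature is a positive multiple of

$$
H=M^2(\phi_1'\phi_2^2+\phi_2'\phi_1^2)=(\lambda c_1-1)(1-c_2^2)+(\lambda c_2-1)(1-c_1^2).
$$

On the axes $H>0$. On the diagonal $H=0$ for $M=M_c$, and $H<0$ for $M>M_c$.

Let $M>M_c$. On $F$ the product $c_1c_2$ is linear in $c_1+c_2$, so $H$ is quadratic in $c_1+c_2$. This sum is a regular coordinate on the open arc between an axis and a diagonal. Each such arc therefore contains exactly one zero of $H$, and it is simple. There are thus eight flat points, with $n=N=3$, and (ii) holds. The derivative of the speed along $F$ is proportional to $\phi_1\phi_2(\phi_1'-\phi_2')$. It can vanish together with $H$ only if $\phi_1'=\phi_2'=0$, which means $M=M_c$. All eight points are therefore of type I.

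To check (i), put $z_i=1/(\lambda-c_i)$. Then $z_1z_2=1/M$ on $F$, and $\phi_i^2=-1+2\lambda z_i-(\lambda^2-1)z_i^2$. Two distinct points of $F$ with equal velocities lie in the same quadrant and differ in both $z_i$. They are hence related by $z_i\to z_0-z_i$, with $z_0=2\lambda/(\lambda^2-1)$. Since the product is unchanged, $z_1+z_2=z_0$, and the two points are mirror images in a diagonal. This requires $1/M<z_0^2/4=1/M_c$. For $M=M_c$, then, equal velocities imply $p_1=p_2=p_3$, and (i) holds.

For $M>M_c$ there is at most one such pair $p,p'$ in each quadrant, and by symmetry we may take the first. The maximum of $k_1+k_2$ on $F$ is attained where $\phi_1=\phi_2>0$, and not on the diagonal, where $H<0$. It is therefore attained exactly at $p$ and $p'$. Any combination $p_1+p_2-p_3$ of these two points has the same value of $k_1+k_2$, which lies in $(0,\pi)$. Modulo the reciprocal lattice it can lie on $F$ only at $p$ or $p'$. These are not inflection points, since $F$ does not cross its tangent there, and (i) holds again.

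To check (iii), replace $p_3$ by $-p_3$, so that $p_1+p_2+p_3=K$. The equations are algebraic in the exponentials of the six momentum components. If there were infinitely many solutions, the complex solution set would contain a curve. Along some branch of it a cosine would diverge, say $c_1$ of one of the three points. For that point $c_2\to\lambda$, $\phi_2\to\infty$ and $\phi_1\to\pm i$, so the common ratio $\phi_1/\phi_2$ tends to zero. Each of the three points then has one of two behaviours: either $c_1\to\infty$ and $c_2\to\lambda$, or $c_1\to\pm1$ and $c_2$ has a real limit.

Because $K_1$ is real, at least two points behave in the first way, and for them ${\rm Re}\,k_2\to0$ modulo $2\pi$. Thus $K_2$ is the real part of the limit of $k_2$ for the third point, whose cosine is real. If this limit is not real, then $K_2=0$ or $\pi$. If it is real, the equation of $F$ gives $\cos K_1=\pm1$. Either way $K$ would lie on an axis, where $H>0$. This contradiction proves (iii). Hence eq. (13) holds at every inflection point for all $\mu_c<\mu<4t'$.

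At $\mu=\mu_c$ the flat point on the diagonal has $c_1=c_2=1/\lambda$. With $s_0=(1-\lambda^{-2})^{1/2}$, expansion of the band gives $n=4$, $m=2$ and

$$
v=2\sqrt2\,ts_0^3,\qquad A=\frac{t}{8\lambda},\qquad B=\frac{2ts_0^2}{\lambda},\qquad C=-\frac{ts_0}{\sqrt2}.
$$

This point is of type II with $\alpha=1$, so (ii) holds and (iii) is not needed. Rescaling $a$ and $b$ by $(B/A)^{1/4}$ in eq. (5), we obtain from eq. (12)

$$
\Gamma(k,\xi)=\frac{\lambda\,I_\sigma(\lambda)}{16\sqrt2\,\pi^3s_0^4}\,\frac{U^2}{t^2}\,|\xi|\,[1+o(1)], \tag{14}
$$

$$
I_\sigma(\lambda)=\int_Tdu\,dw\int da\,db\;\delta\big(P_4+2uw+\sigma\sqrt2\,\lambda\,Q_2\big),\qquad 0<I_\sigma<\infty .
$$

The second-order damping is thus linear in energy, although there is neither nesting nor a van Hove point on $F$. This corrects the exponent $5/4$ of ref. 7.

We come to the spectral weight, for any point satisfying (i)–(iii). As in ref. 2, the regular renormalizations of the band and of the quasi-particle residue are taken as already included. Precisely, we subtract from $\Sigma(k,z)$ its value and its first derivative at $z=0$. This leaves

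$$
\tilde\Sigma(k,z)=\frac{z^2}{\pi}\int\frac{\Gamma(k,\varepsilon)\,d\varepsilon}{\varepsilon^2(z-\varepsilon)},\qquad G(k,z)=\frac1{z-\xi-\tilde\Sigma(k,z)} .
$$

Put $z=\xi+\Delta\zeta$ with ${\rm Im}\,\zeta>0$. Energies outside a small fixed interval contribute $O(U^2\xi^2)$. By eq. (9), $\Gamma_r$ contributes $O(U^2|\xi|^{1+\eta+\eta'}\ln|1/\xi|)$. Both are $o(U^2|\xi|^\alpha)$. In the forward part we substitute $\varepsilon=\xi+\Delta\zeta'$. By eqs. (6) and (7) the rescaled integrand converges and is dominated by a multiple of $(1+|\zeta'|)^{-\gamma}/|\zeta-\zeta'|$. Therefore

$$
\tilde\Sigma(k,\xi+\Delta\zeta)=g\Delta\,[S(\zeta)+o(1)],\qquad S(\zeta)=\frac1\pi\int\frac{D_\sigma(\zeta')\,d\zeta'}{\zeta-\zeta'}, \tag{15}
$$

where

$$
g=\frac{U^2|\kappa|^\alpha}{16\pi^3\Delta}=\frac{U^2}{16\pi^3}\times
\begin{cases}1&\text{(type I)},\\ |\kappa|^{-2\gamma}&\text{(type II)}.\end{cases} \tag{16}
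$$

As $\xi\to0$ at fixed $g$, the function $\Delta\,G$ tends to $\mathcal G(\zeta)=1/[\zeta-gS(\zeta)]$. This is the Green function of a positive spectral weight of total mass one. Convergence of such functions in the upper half plane implies weak convergence of their spectral weights, and we use this in the two limits of $g$.

Let $g\to0$. The bound on $D_\sigma$ gives $|S(x+ig)|\lesssim\ln(1/g)$ for all real $x$. The equation $\zeta_0=g\,{\rm Re}\,S(\zeta_0+ig)$ therefore has a real solution $\zeta_0=O(g\ln(1/g))$. Since $D_\sigma$ is bounded and continuous, ${\rm Im}\,S(\zeta_0+ig)\to-D_\sigma(0)$. For ${\rm Im}\,\omega>0$, dominated convergence also gives

$$
S(\zeta_0+g\omega)-S(\zeta_0+ig)=\frac1\pi\int D_\sigma(\zeta_0+gx)\left[\frac1{\omega-x}-\frac1{i-x}\right]dx\to0 .
$$

Hence

$$
g\,\mathcal G(\zeta_0+g\omega)\to\frac1{\omega+iD_\sigma(0)}\qquad(g\to0). \tag{17}
$$

The whole weight lies in a single Lorentzian, whose half-width is the damping of eq. (12) on the mass shell.

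Let instead $g\to\infty$, and put $\Lambda=g^{1/(1+\gamma)}$. Then $\Lambda^\gamma D_\sigma(\Lambda x)\to D_0(x)$, with a dominating function proportional to $|x|^{-\gamma}$. If $S_0$ is the integral in eq. (15) formed with $D_0$, we obtain

$$
\Lambda\,\mathcal G(\Lambda\omega)\to\frac1{\omega-S_0(\omega)}\qquad(g\to\infty). \tag{18}
$$

The corresponding weight is $D_0/(\pi|\omega-S_0|^2)$. It vanishes like $|\omega|^\gamma$ at the centre, is positive elsewhere and decays at infinity, so it has a peak on each side. This is the split spectrum of ref. 2, with the same separation $\Lambda\Delta\propto(U^2\xi^2)^{1/(1+\gamma)}$.

The two types of flat point therefore behave differently. At a generic point $g$ does not depend on energy. For small $U$ the line then keeps the single-peak form of eq. (17) however low the energy, because the would-be splitting lies inside the region $|X|\lesssim\Delta$ where the divergence has been cut off. At a point of type II, $g$ grows as the energy is lowered, and the split form appears at the lowest energies. For the $t$-$t'$ model at $\mu_c$ and small $U$, there is a single peak with the linear width of eq. (14) for $U^2/t\ll|\xi|\ll t$. The second-order spectrum splits for $|\xi|\ll U^2/t$.

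What has been proved concerns the $U^2$ term of the self-energy and the Green function built from it. Power counting suggests that each further forward-scattering loop brings a factor of order $g^{1/2}$, but we have not proved this. If it is correct, eqs. (13), (14) and (17) describe the model itself for small $g$. The splitting then arises only where the higher orders are equally important, and where a resummation such as that of ref. 8 is required. Whether two peaks survive in the exact spectrum at large $g$ remains open.
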